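\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\title{Kolmogorov's Uniform Limit Theorem for Sums of $p$-Adic Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a sum of $n$ independent identically distributed $p$-adic random
variables, whatever their common law, is within $Cn^{-5/6}$ of an infinitely
divisible distribution, uniformly over all balls. The exponent $5/6$ is optimal.
The optimal exponent on the real line is known to be $2/3$, and for local fields
of positive characteristic we show that it is $1$. The upper bound holds, with an
absolute constant, on every separable Abelian group with an invariant ultrametric.
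For the integers this gives the exact order in the local version of Kolmogorov's
problem.
\end{abstract}

\section{Introduction}

The general theory of sums on a locally compact Abelian group (see [PRV], [BBP])
identifies the limits of infinitesimal triangular arrays. It does not say what a
long sum $X_1+\cdots+X_n$ of independent variables with one given distribution
$F$ looks like, since such a sum usually has to be normalized before it can
converge.

For the field $Q_p$ of $p$-adic numbers, the normalized sums
\begin{equation}\label{sums}
S_n=B_n^{-1}\left(X_1+\cdots+X_{k(n)}\right)
\end{equation}
were studied by Kochubei [K]. With $|B_n|_p\to\infty$ he found analogues of the
stable laws when $k(n)$ grows geometrically, and only degenerate limits when
$k(n)=n$. His description is complete for symmetric summands. The non-symmetric
case and the role of centering were left open there; see [Y] for later work on
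semistable laws. Results of this kind concern the special distributions $F$ which
are attracted to a limit law.

On the real line, Kolmogorov [Ko] found a way to treat all $F$ at once. He proved
that the convolution power $F^n$ approaches the set of infinitely divisible laws
in the uniform distance, at a rate which does not depend on $F$. Finding the true
rate took twenty-five years. Arak [A1], [A2] showed that it is $n^{-2/3}$; see
[AZ] for the history and [GZZ] for related results in ${\bf R}^d$. In the total
variation distance no such theorem holds [Z].

Here we solve Kolmogorov's problem in the non-Archimedean setting. The
counterparts of intervals are balls, so we put
\begin{equation}\label{dist}
\rho(F,F')=\sup_B|F(B)-F'(B)|,\qquad \Delta_n(G)=\sup_F\inf_D\rho(F^n,D).
\end{equation}
In these formulas $B$ runs over the balls of all radii in a group $G$, $F$ over
all distributions on $G$, and $D$ over the infinitely divisible ones. Our main
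result is that
$$
cn^{-5/6}\le\Delta_n(Q_p)\le Cn^{-5/6}
$$
for large $n$, with absolute positive constants $c,C$. The same is true for every
non-Archimedean local field of characteristic zero. In positive characteristic
the exact order is $n^{-1}$.

No symmetry, tail condition or normalization is needed. Since $\rho$ is invariant
under affine maps, the estimate applies to all the sums (\ref{sums}), with any
centering, whether they converge or not. The upper bound is proved for an
arbitrary Abelian group with a chain of subgroups. It contains a local theorem
for integer-valued sums, uniform over all laws of the summands, whose exact order
is again $n^{-5/6}$. We know of no earlier estimate of this kind on $Q_p$, and the
case of the integers also appears to be new. Non-commutative groups are not
treated.

The proof explains what replaces the expectation, which does not exist on $Q_p$.
We order the possible values of $X_1$ by a seminorm built from $F$ and $n$. If
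$X^-$ and $X^+$ are the smaller and the larger of two independent summands, then
$F^n$ behaves like a compound Poisson law with jumps $X^+-X^-$, translated by $n$
times the ``mean'' of $X^-$. This mean is well defined in a real vector space of
dimension at most seven. Rounding it to an element of the group is what costs
$n^{-5/6}$.

Several ingredients have known predecessors. Level sets of the characteristic
function were used in this way by Hal\'asz [Ha], and their dual sets underlie the
inverse Littlewood--Offord theorems [NV]. A reduction to bounded dimension is
central to Arak's method. Our rounding rule is modelled on the approximations of
binomial laws by shifted compound Poisson laws ([M], [P]; see also [BC]). The
binomial law in our lower bound is the known hard case of the real problem.

\section{Preliminaries}

By an {\it ultrametric group} we mean a separable Abelian group $G$ with a
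translation invariant ultrametric. Examples are the non-Archimedean local fields,
the finite-dimensional spaces over them, and all countable Abelian groups with the
discrete metric. A ball is a closed ball of positive radius. The balls containing
$0$ are open subgroups, and the other balls are their cosets. Every point is a
decreasing intersection of balls, so $|F\{x\}-F'\{x\}|\le\rho(F,F')$.

A {\it chain} in an Abelian group is a family $\cH$ of subgroups totally ordered by
inclusion. Given a chain, we define $\rho$ by (\ref{dist}), with $B$ running over
the cosets of its members. Convolution with a probability measure does not increase
$\rho$, whence
\begin{equation}\label{tele}
\rho(F^n,F'^{\,n})\le n\rho(F,F').
\end{equation}

We write $\delta_x$ for a point mass, $\check F$ for the reflection of $F$, and
$\widehat F(\chi)=\int\chi\,dF$ for the characteristic function. For a finite
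measure $\Phi$ let $e(\Phi)=e^{-\Phi(G)}\sum_{k\ge0}\Phi^k/k!$. The laws
$\delta_s*e(\Phi)$ are called {\it shifted compound Poisson}. They are infinitely
divisible in the sense of [PRV], that is, they are translates of $k$-th convolution
powers for every $k$. If an ultrametric group is locally compact, then by [PRV]
(see also [K, Sect.~2]) every infinitely divisible law $D$ on it satisfies
\begin{equation}\label{LK}
\widehat D(\chi)=\chi(s)\,1_{N^\perp}(\chi)\exp\int(\chi(x)-1)\,\Phi(dx).
\end{equation}
Here $s\in G$, $N^\perp$ is the annihilator of a compact subgroup $N$, and $\Phi$ is
a measure on $G\setminus\{0\}$, finite outside each neighbourhood of zero. If
$\Phi'\le\Phi$ is finite, then $e(\Phi')$ is a convolution factor of $D$.

The notations $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ with an absolute
constant $C$.

\begin{lem}\label{fin}
On an ultrametric group, every distribution is a limit in the metric $\rho$ of
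distributions with finite support.
\end{lem}

{\it Proof.} Fix $\varepsilon>0$. Set aside the finitely many atoms of mass at least
$\varepsilon$, and let $F_1$ be the rest of the measure. For some $r>0$, all balls
of radius $r$ have $F_1$-mass less than $\varepsilon$. Otherwise K\"onig's lemma
would give nested balls of radii $1/k$ and masses at least $\varepsilon$, and hence
an atom of such mass. Move the $F_1$-mass of each ball of radius $r$ to one of its
points. This does not affect larger balls, and changes the mass of smaller ones by
at most $\varepsilon$. Finally, collect all but finitely many of the new atoms, of
total mass at most $\varepsilon$, at one point. $\Box$

\begin{lem}\label{off}
Let $D$ be given by (\ref{LK}), and let $Z$ be a countable subgroup. If a coset of
$Z$ has $D$-mass at least $1-\varepsilon$, where $\varepsilon<1/3$, then
$\Phi(G\setminus Z)\le3\varepsilon$.
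\end{lem}

{\it Proof.} Let $\Phi'\le\Phi$ be carried by $G\setminus Z$ and have mass $a\le1$.
Then $e(\Phi')$ gives mass at least $ae^{-a}$ both to $Z$ and to its complement. So
it gives every coset of $Z$ mass at most $1-ae^{-a}$, and the same is true of $D$.
Hence $a\le3\varepsilon<1$ for all such $\Phi'$, which proves the lemma. $\Box$

\section{Characters of Small Energy}

In this section $G$ is a countable Abelian group, $\cH$ is a chain containing $G$,
and $F$ has finite support. The number $n$ is larger than a suitable absolute
constant. Let $\Gamma$ be the compact group dual to the discrete group $G$. For a
subgroup $H$, let $m_H$ be the Haar probability measure of $H^\perp\subset\Gamma$.
For every finite signed measure $\nu$ on $G$,
\begin{equation}\label{inv}
\nu(x+H)=\int\overline{\chi(x)}\,\widehat\nu(\chi)\,m_H(d\chi).
\end{equation}

Put $f=\widehat F$, and define the {\it energy} of a character by
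$$
\cE(\chi)=n\left(1-|f(\chi)|^2\right)=\frac n2\iint|\chi(x-y)-1|^2F(dx)F(dy).
$$
Then $|f|^n\le e^{-\cE/2}$, and $\sqrt{\cE}$ is subadditive on $\Gamma$ by
Minkowski's inequality. The function $e^{-\cE/2}$ is the characteristic function of
$P=e(\frac n2F*\check F)$. We write
$$
Q(H)=P(H)=\int e^{-\cE/2}\,dm_H .
$$

For $0<q\le1$, let $H(q)$ be the intersection of all $H\in\cH$ with $Q(H)\ge q$.
Since $G$ is countable and $\cH$ is a chain, $Q(H(q))\ge q$. For each $H\in\cH$,
\begin{equation}\label{alt}
\mbox{either }\ H\supset H(q),\qquad\mbox{or }\ H\subset H(q)\ \mbox{ and }\ Q(H)<q .
\end{equation}

Set $H_0=H(1/n)$ and $m_0=m_{H_0}$. We have
$$
m_0\{\cE\le n^{1/60}\}\ge Q(H_0)-\exp(-n^{1/60}/2)\ge\frac1{2n}.
$$
The interval $[n^{1/60},n^{1/30}]$ contains at least $c\log n$ of the numbers
$4^jn^{1/60}$. Therefore we can fix one of them, $t$, so that
\begin{equation}\label{doub}
n^{1/60}\le t\le n^{1/30},\qquad m_0\{\cE\le4t\}\ll m_0\{\cE\le t\}.
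\end{equation}
Let $M=\{\chi\in H_0^\perp:\ \cE(\chi)\le t\}$.

For $x\in G$, denote by $\theta(x)$ the function
$\chi\mapsto\arg\chi(x)\in(-\pi,\pi]$ on $\Gamma$. For subgroups $H\supset H_0$ put
$$
\|x\|_H=\sup_{M\cap H^\perp}|\theta(x)|,\qquad\|x\|=\|x\|_{H_0},\qquad
r(x)=t^{-1/2}\|x\| .
$$
The function $\|\cdot\|_H$ is even, subadditive and constant on cosets of $H$, and
it decreases when $H$ increases. If $k\in{\bf Z}$ and $|k|\,\|x\|_H<\pi$, then
$\|kx\|_H=|k|\,\|x\|_H$.

\begin{prop}\label{centre}
There is $y_0\in G$ such that $\int\|x-y_0\|^2F(dx)\ll t/n$.
\end{prop}

{\it Proof.} Let $M'=\{\chi\in H_0^\perp:\ \cE(\chi)\le4t\}$. For $\chi_0,\chi\in M$,
both $\chi$ and $\chi\chi_0$ belong to $M'$, and
$|\chi_0(z)-1|\le|\chi\chi_0(z)-1|+|\chi(z)-1|$. Square this, integrate over
$\chi\in M$, and take the supremum over $\chi_0$. We get
$$
m_0(M)\,\|z\|^2\ll\int_{M'}|\chi(z)-1|^2\,m_0(d\chi).
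$$
Integration with respect to $F*\check F$, together with (\ref{doub}), gives
$\iint\|x-y\|^2F(dx)F(dy)\ll t/n$. $\Box$

\medskip
A translation of $F$ changes none of $\cE$, $Q$, $M$. So from now on we assume that
$y_0=0$. For the measure $\Pi=nF$ we then have
\begin{equation}\label{sq}
\int r(x)^2\,\Pi(dx)\ll1 .
\end{equation}
Introduce the functions $u=n(f-1)$ and $\sigma=\int|\theta(x)|\,\Pi(dx)$. On $M$,
\begin{equation}\label{usize}
|\Re u|\le\int\theta(x)^2\,\Pi(dx)\ll t,\qquad|u|\le\sigma\ll\sqrt{nt}.
\end{equation}
In particular, the principal value of $\log f$ is defined on $M$. Errors will be
measured by the integrals
$$
I_H(\varphi)=\int_M|\varphi|\,e^{-\cE/2}\,dm_H,\qquad H\supset H_0 .
$$

\begin{lem}\label{four}
Let $D$ be a distribution with $\widehat D=e^\psi$, where $\Re\psi\le-\cE/2+14$ on
$\Gamma$. Then
$$
\rho(F^n,D)\ll n^{-1}+\sup_{H\in\cH,\ H\supset H_0}I_H(n\log f-\psi).
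$$
\end{lem}

{\it Proof.} By (\ref{inv}) it suffices to estimate $\int|f^n-\widehat D|\,dm_H$ for
$H\in\cH$. The integrand is $O(e^{-\cE/2})$. If $H\not\supset H_0$, the integral is
thus $O(Q(H))=O(1/n)$. If $H\supset H_0$, the complement of $M$ contributes
$O(e^{-t/2})$. On $M$ we use $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$. $\Box$

\begin{lem}\label{mom}
Let $H\supset H_0$ and $b\in G$. Then $I_H(\theta(b))\le\|b\|^2$. If $\|b\|\le1$,
then $I_H(\theta(b)^k)\ll r(b)^{k+1}$ for $k=2,4$.
\end{lem}

{\it Proof.} Under $m_H$, the number $\chi(b)$ is uniformly distributed on a closed
subgroup of the circle. Hence
\begin{equation}\label{arc}
m_H\{0<|\theta(b)|\le v\}\le v/\pi,\qquad v>0 .
\end{equation}
Taking $v=\|b\|$, we obtain the first assertion.

Let $0<\|b\|\le1$, $\chi\in M$ and $\theta=\arg\chi(b)$. If $j\ge1$ and
$j^2\cE(\chi)\le t$, then $\chi,\chi^2,\ldots,\chi^j\in M$, and induction on $j$
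shows that $j|\theta|\le\|b\|$. Consequently $|\theta|\le2r(b)\sqrt{\cE(\chi)}$. So
the integrand of $I_H(\theta(b)^k)$ is at most
$\theta^k\exp(-\theta^2/8r(b)^2)$. Split the range of $|\theta|$ into intervals of
length $r(b)$ and apply (\ref{arc}). $\Box$

\medskip
Lemma \ref{mom} and (\ref{sq}) give
\begin{equation}\label{sig}
I_H(\sigma)\ll t .
\end{equation}

\begin{lem}\label{count}
Let $H\supset L\supset H_0$ be subgroups.

(i) At most $4/Q(H)$ cosets $x+H$ satisfy $\|x\|_H\le1$.

(ii) Let $B\subset G$ have at least two elements. Suppose that $\|x\|\le R\le1/10$
for $x\in B$, and $\|x-x'\|_L>0$ for distinct $x,x'\in B$. Then $\#B\ll R/Q(L)$.

(iii) If, in addition, $\|x-x'\|_H=0$ and $\|x\|_H>0$ for all $x,x'\in B$, then
$\#B\ll R^2/Q(L)$.

(iv) The functions $\theta(b)$ with $\|b\|\le n^{-1/7}$, restricted to $M$, span a
real vector space of dimension at most $7$.
\end{lem}

{\it Proof.} (i) If $\|x\|_H\le1$, then by (\ref{inv})
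$$
P(x+H)=\int\cos\theta(x)\,e^{-\cE/2}\,dm_H\ge
\left(Q(H)-e^{-t/2}\right)\cos1-e^{-t/2}\ge\frac{Q(H)}4,
$$
because $Q(H)\ge1/n$. The total mass of $P$ is $1$.

(ii) A difference of two distinct elements of $B$ has a multiple $d$ with
$3R\le\|d\|_L\le5R$. Consider the elements $x+ld$ with $x\in B$ and
$0\le l\le1/(20R)$. Their seminorms $\|\cdot\|_L$ are at most $1/2$. They are
distinct modulo $L$, since $\|(l-l')d\|_L\ge3R>\|x-x'\|_L$ for $l\ne l'$. Now apply
(i) to $L$.

(iii) Fix $b\in B$, and consider $x+ld+jb$ with $x,l$ as above and
$0\le j\le1/(2R)$. Their seminorms $\|\cdot\|_L$ are at most $1$. As $\|d\|_H=0$, two
of these elements with $j\ne j'$ differ by an element with seminorm $\|\cdot\|_H$
equal to $|j-j'|\,\|b\|_H>0$. So all of them are distinct modulo $L$, and we apply
(i) again.

(iv) Suppose that $\theta(b_1),\ldots,\theta(b_8)$ are linearly independent on $M$.
For integers $0\le j_l\le n^{1/7}/8$ we have $\|\sum j_lb_l\|\le1$ and
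$\theta(\sum j_lb_l)=\sum j_l\theta(b_l)$ on $M$. These sums are therefore distinct
modulo $H_0$. By (i), $(n^{1/7}/8)^8\le4n$, which is false for large $n$. $\Box$

\section{Approximation by Infinitely Divisible Laws}

We keep the notation of Sect.~3. Order the support of $F$ linearly, in such a way
that $\|\cdot\|$ is non-decreasing. Let $X^-$ and $X^+$ be the smaller and the
larger of two independent variables with law $F$. Define the measures
$$
\Phi_0=\frac n2\,{\rm Law}(X^+-X^-),\qquad\Omega=n\,{\rm Law}(X^-),
$$
and put $\psi_0=\int(\chi(x)-1)\,\Phi_0(dx)$. Then $\Re\psi_0=-\cE/2$ on $\Gamma$.
Also $\Omega\{b\}\le2\,\Pi\{b\}\,F\{x:r(x)\ge r(b)\}$, so that (\ref{sq}) yields
\begin{equation}\label{om}
r(b)^2\,\Omega\{b\}\ll\Pi\{b\}/n .
\end{equation}

\begin{prop}\label{pair}
On the set $M$,
$$
n\log f=\psi_0+i\int\sin\theta(b)\,\Omega(db)+O(t\sigma/n).
$$
\end{prop}

{\it Proof.} Since $-u^2=|u|^2-2u\Re u$, the bounds (\ref{usize}) give
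$$
n\log f=u-\frac{u^2}{2n}+O\left(\frac{|u|^3}{n^2}\right)
=u+\frac{|u|^2}{2n}+O(t\sigma/n).
$$
Write $z_\pm=\chi(X^\pm)$. We have
$$
z_+\bar z_--1=(z_+-1)+(z_--1)+(\bar z_--z_-)+(z_+-1)(\bar z_--1).
$$
Multiply by $n/2$ and take expectations. The left-hand side gives $\psi_0$, the first
two terms on the right give $u$, and the third gives
$-i\int\sin\theta(b)\,\Omega(db)$.

The real part of the last term is symmetric in the two variables, so it gives
$\frac n2|f-1|^2=|u|^2/2n$. Its imaginary part is at most
$|\theta_+|\theta_-^2+\theta_+^2|\theta_-|$ in absolute value, where
$\theta_\pm=\arg z_\pm$. This bound is symmetric too, and by (\ref{usize}) it
contributes $O(t\sigma/n)$. $\Box$

\medskip
{\it Example.} Let $F=(1-\lambda)\delta_0+\lambda\delta_1$, with $0$ preceding $1$.
Apart from masses at the origin, $\Phi_0=n\lambda(1-\lambda)\delta_1$ and
$\Omega=n\lambda^2\delta_1$. We recover the Poisson law with the variance of $F^n$,
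translated by the real number $n\lambda^2$.

\begin{teo}\label{main}
There is an absolute constant $C$ with the following properties.

(i) Let $G$ be an Abelian group with a chain of subgroups, $F$ a distribution on $G$
with finite support, and $n\ge1$. Then some shifted compound Poisson law $D$
satisfies
$$
\rho(F^n,D)\le Cn^{-5/6}.
$$

(ii) The same holds for every Borel distribution $F$ on an ultrametric group, the
distance being taken over all balls.
\end{teo}

{\it Proof.} Part (ii) follows from (i), Lemma \ref{fin} and (\ref{tele}). In (i) we
may assume that $n$ is large. We may also replace $G$ by the subgroup generated by
the support of $F$, and add $G$ to the chain. We are then in the setting of Sect.~3.

Call a function $\varphi$ on $M$ {\it negligible} if $I_H(\varphi)\ll n^{-5/6}$ for
all $H\in\cH$ containing $H_0$. By (\ref{sig}), the error in Proposition \ref{pair}
is negligible. It remains to approximate $i\int\sin\theta(b)\,\Omega(db)$.

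\medskip
{\it Step 1. A partition of the support.} Let $r_j=2^{-j}n^{-1/6}$ for
$0\le j\le J$, where $J$ is the last index with $r_J\ge n^{-1/3}$. A point $b$ of
the support of $F$ is called {\it far} if $r(b)>r_0$, and {\it near} if
$r(b)\le r_J/2$. The other points lie in the $O(\log n)$ {\it shells}
$r_j/2<r(b)\le r_j$. With the $j$-th shell we associate
$$
R=t^{1/2}r_j,\qquad q=n^{-5/6}R^{-2},\qquad L=H(q).
$$
Thus $\|b\|\le R\le n^{-1/7}$ in the shell. Also $1/n\le q\le1$, so $L\supset H_0$.

Divide the shell into {\it classes} by the equivalence relation $\|x-x'\|_L=0$. A
class is {\it heavy} if its $\Pi$-mass is at least $14$, and {\it light} otherwise.
Let $\Omega_1$ be the restriction of $\Omega$ to the far points and the light classes
of all shells, and let $\Omega_2=\Omega-\Omega_1$.

\medskip
{\it Step 2. The measure $\Omega_1$.} We claim that
$\int\theta(b)^2\,\Omega_1(db)$ is negligible.

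By (\ref{sq}) and (\ref{om}), the points with $\|b\|>1$ have $\Omega$-mass
$O(t^2/n)$. By Lemma \ref{mom} and (\ref{om}), the other far points contribute to
$I_H$ at most a constant multiple of
$$
\int_{r(b)>r_0}r(b)^3\,\Omega(db)\ll\frac1{nr_0}\int r(b)^2\,\Pi(db)\ll n^{-5/6}.
$$

Next fix a shell and $H\in\cH$, $H\supset H_0$. Let $N$ be the number of light
classes of this shell containing a point with $\|b\|_H>0$. On $M\cap H^\perp$, the
function $\theta(b)$ vanishes if $\|b\|_H=0$, and in any case
$\theta(b)^2\Omega\{b\}\ll t\,\Pi\{b\}/n$. Hence the light classes of the shell
contribute $O(tQ(H)N/n)$.

If $H\subset L$, then $N\le4/Q(L)\le4/Q(H)$ by Lemma \ref{count}(i). Suppose that
$H\supset L$ and $N>0$. Choose a point in each of the $N$ classes, and group these
points by the relation $\|x-x'\|_H=0$. Apply Lemma \ref{count}(ii), with $H$ in place
of $L$, to the origin together with one point from each group. It shows that there
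are $O(R/Q(H))$ groups. By Lemma \ref{count}(iii), each group has either one point or
$O(R^2/q)$ points. So in both cases
$$
Q(H)N\ll1+R^3/q=1+R^5n^{5/6}\ll t^{5/2}.
$$
All shells together contribute $O(t^{7/2}n^{-1}\log n)=O(n^{-5/6})$, which proves the
claim.

Since $|i\sin\theta-(e^{i\theta}-1)|\le\theta^2$, we may replace
$i\int\sin\theta(b)\,\Omega_1(db)$ by $\int(\chi(b)-1)\,\Omega_1(db)$ with a negligible
error.

\medskip
{\it Step 3. The measure $\Omega_2$.} By (\ref{om}),
$\int|\theta(b)|^3\,\Omega_2(db)\ll t\sigma/n$ on $M$. Therefore we may replace
$\sin\theta(b)$ by $\theta(b)$ in the integral against $\Omega_2$. By Lemma
\ref{count}(iv), there are points $b_1,\ldots,b_k$ in the support of $\Omega_2$,
$k\le7$, and real numbers $s_l$, such that
\begin{equation}\label{mean}
\int\theta(b)\,\Omega_2(db)=\sum_{l=1}^ks_l\,\theta(b_l)\qquad\mbox{on }M .
\end{equation}
For each $l$ we shall find an integer $k_l$ and a signed measure $\nu_l$ for which
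\begin{equation}\label{round}
ik_l\theta(b_l)+\int(\chi(x)-1)\,\nu_l(dx)-is_l\theta(b_l)
\end{equation}
is negligible. The negative part of $\nu_l$ will have mass at most $1$ and will be
dominated by $\Phi_0/7$. Write $b=b_l$ and $\theta=\theta(b)$.

If $b$ is near, take $k_l=\lfloor s_l\rfloor$ and $\nu_l=(s_l-k_l)\delta_b$. Then
(\ref{round}) is $O(\theta^2)$, and $I_H(\theta^2)\ll r(b)^3\le1/n$.

Otherwise $b$ belongs to a heavy class $A$ of a shell with parameters $R,q,L$. By
(\ref{sq}), the set $Y=\{y:r(y)\le C_1n^{-1/2}\}$ has $F(Y)\ge1/2$ for an absolute
constant $C_1$. Let $F_A$ and $F_Y$ be the normalized restrictions of $F$ to $A$ and
$Y$, and let $U=F_A*\check F_Y$. The points of $Y$ precede those of $A$ in our order,
so
$$
\Phi_0\ge nF(A)F(Y)\,U\ge7U .
$$
Take $k_l=\lceil s_l\rceil$ and
$$
\nu_l=(k_l-s_l)\left(-U+U*\delta_{-b}+\tfrac13\delta_{-b}+\tfrac16\delta_{2b}\right).
$$
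We use the two relations
\begin{gather*}
-(e^{i\theta}-1)+\tfrac13(e^{-i\theta}-1)+\tfrac16(e^{2i\theta}-1)=-i\theta+O(\theta^4),\\
-(\chi(z)-1)+(\chi(z-b)-1)=-(\chi(b)-1)-(\chi(b)-1)(\chi(z-b)-1).
\end{gather*}
They show that (\ref{round}) is bounded by a constant multiple of
$$
\theta^4+\int|\theta\,\theta(y)|\,F_Y(dy)+\int|\theta\,\theta(x-b)|\,F_A(dx).
$$

By Lemma \ref{mom}, $I_H(\theta^4)\ll r(b)^5\le n^{-5/6}$, and
$I_H(\theta\,\theta(y))\le\|b\|\,\|y\|^2\ll t/n$ for $y\in Y$. For the third term we
use (\ref{alt}). If $H\supset L$, then $\|x-b\|_H=0$ for $x\in A$, and the term
vanishes on $M\cap H^\perp$. If not, then $Q(H)<q$, and the term contributes at most
$2R^2q=2n^{-5/6}$. Thus (\ref{round}) is negligible.

\medskip
{\it Step 4. The approximating law.} Put
$$
\Phi=\Phi_0+\Omega_1+\sum_l\nu_l,\qquad s=\sum_lk_lb_l,\qquad D=\delta_s*e(\Phi).
$$
The measure $\Phi$ is non-negative because $k\le7$. We have $\widehat D=e^\psi$ with
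$$
\psi=i\sum_lk_l\theta(b_l)+\int(\chi(x)-1)\,\Phi(dx).
$$
The negative parts of the $\nu_l$ have total mass at most $7$, so
$\Re\psi\le-\cE/2+14$ on $\Gamma$. By Proposition \ref{pair} and Steps 2 and 3,
$n\log f-\psi$ is negligible. Lemma \ref{four} completes the proof. $\Box$

\begin{cor}
Let $X_1,X_2,\ldots$ be independent identically distributed variables in a
non-Archimedean local field. Let $B_n\ne0$ and $A_n$ be arbitrary elements of the
field, and let $k(n)\to\infty$. Denote by $F_n$ the law of $S_n-A_n$, with $S_n$ as in
(\ref{sums}). Then there are shifted compound Poisson laws $D_n$ such that
$\rho(F_n,D_n)\le Ck(n)^{-5/6}$. In particular, the sequences $F_n$ and $D_n$ have the
same weak limit points.
\end{cor}

{\it Proof.} Invertible affine maps permute the balls and preserve the class of
shifted compound Poisson laws. Weak convergence of distributions is equivalent to
convergence on every ball. $\Box$

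\begin{cor}
For every distribution $F$ on ${\bf Z}^d$ and every $n$, there is a shifted compound
Poisson law $D$ on ${\bf Z}^d$ with $\sup_x|F^n\{x\}-D\{x\}|\le Cn^{-5/6}$. The constant
does not depend on $d$.
\end{cor}

This is Theorem \ref{main}(ii) for the discrete metric.

\medskip
{\it Remark.} The usual accompanying laws $\delta_{ny}*e(nF*\delta_{-y})$ do not
suffice. Take $F=\frac12(\delta_0+\delta_1)$ on $Q_p$. For any $y$, their largest atom
is at most that of the Poisson law with mean $n/2$, which is asymptotic to
$(\pi n)^{-1/2}$. The largest atom of $F^n$ is asymptotic to $\sqrt2\,(\pi n)^{-1/2}$.

\medskip
{\it Remark.} The subgroups must form a chain. Let $F$ be uniform on the standard basis
of ${\bf Z}^{20n}$, and consider the kernels of the coordinates and of their sum.
Suppose that $D=\delta_s*e(\Phi)$ is within $0.1$ of $F^n$ on all their cosets. Under
$D$, each coordinate equals $0$, and their sum equals $n$, with probability at least
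$0.85$. By Lemma \ref{off}, such an atom of a shifted compound Poisson law on ${\bf Z}$
is located at its shift. So all coordinates of $s$ vanish while their sum is $n$, which
is absurd.

\section{Optimality of the Exponent}

\begin{teo}\label{low}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $G$ be a
torsion-free locally compact ultrametric group, $0\ne g\in G$, $n\ge n_0$, and
$$
F=(1-n^{-2/3})\delta_0+n^{-2/3}\delta_g .
$$
Then $\sup_x|F^n\{x\}-D\{x\}|\ge cn^{-5/6}$ for every infinitely divisible $D$.

Consequently $cn^{-5/6}\le\Delta_n(G)\le Cn^{-5/6}$ for such $G$. This applies to
${\bf Z}$, to $Q_p$, and to all finite extensions of $Q_p$.
\end{teo}

{\it Proof.} Put $m=n^{1/6}$ and identify ${\bf Z}g$ with ${\bf Z}$. Suppose that all
atoms of $F^n$ and $D$ differ by at most $c_0m^{-5}$, where $c_0\le1$. We shall reach a
contradiction for small $c_0$ and large $n$.

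The binomial law $F^n$ has mean $m^2$ and variance at most $m^2$. By Bernstein's
inequality, it has mass at most $1/n$ outside the interval $|x-m^2|\le m\log n$. Hence
$F^n-D$ has total variation $O(\varepsilon)$, where $\varepsilon=m^{-4}\log n$.

Write $D$ in the form (\ref{LK}). As $D$ has atoms, the subgroup $N$ is finite, and so
trivial. By Lemma \ref{off}, $a=\Phi(G\setminus{\bf Z})\ll\varepsilon$. The restriction
$\Lambda$ of $\Phi$ to ${\bf Z}$ is finite. Indeed, if $\Lambda'\le\Lambda$ has finite
mass $\lambda$, then by Fourier inversion and Jensen's inequality the atoms of
$e(\Lambda')$, and hence those of $D$, are at most
$\frac1{2\pi}\int_{-\pi}^\pi e^{-\lambda(1-\cos v)}dv$. This tends to zero as
$\lambda\to\infty$.

Since $D(s+{\bf Z})\ge e^{-a}$, we have $s\in{\bf Z}$. The restriction of $D$ to ${\bf Z}$
differs by $O(\varepsilon^2)$ in variation from the measure
$D_0=e^{-a}\delta_s*e(\Lambda)$.

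For $|v|\le1$, let $\varphi(v)$ and $\varphi_0(v)$ be the characteristic functions of
$F^n$ and $D_0$ at the point $v/m$. We have $\varphi(v)=e^{imv+h(v)}$, where $h,h',h''$
are $O(1)$, and
$$
\log\varphi(v)=m^2(e^{iv/m}-1)-\tfrac12m^{-2}(e^{iv/m}-1)^2+O(m^{-9}).
$$
Thus $\varphi_0/\varphi=e^\gamma$, where $\gamma$ is continuous, $\gamma(0)=-a$, and
\begin{gather*}
\gamma(v)=-a+\frac{isv}m+\int(e^{ixv/m}-1)\,\nu(dx)+O(m^{-9}),\\
\nu=\Lambda-(m^2+m^{-2})\delta_1+\tfrac12m^{-2}\delta_2 .
\end{gather*}
As $e^\gamma=1+O(\varepsilon)$, continuity gives $\gamma=O(\varepsilon)$. Hence
$\gamma=(\varphi_0-\varphi)/\varphi+O(\varepsilon^2)$.

Let $w$ be a smooth function supported in $[-1,1]$, with $w,w',w''=O(1)$. Two
integrations by parts give
$$
\int w(v)e^{-h(v)}e^{iv(x-m^2)/m}\,dv\ll\left(1+|x-m^2|/m\right)^{-2}.
$$
Summing against $D_0\{x\}-F^n\{x\}$, we obtain $\int w\gamma\,dv=O(\eta)$, where
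$\eta=c_0m^{-4}+m^{-7}$. Put
$$
R(y)=\int w(v)(e^{iyv}-1)\,dv,\qquad R(\infty)=-\int w(v)\,dv,
$$
and let $\nu'=\nu+a\delta_\infty$, a signed measure on ${\bf Z}\cup\{\infty\}$. The last
estimate takes the form
\begin{equation}\label{test}
\int R(x/m)\,\nu'(dx)=-\frac smR'(0)+O(\eta).
\end{equation}

Fix an even smooth probability density $w_0$ supported in $[-\frac12,\frac12]$. Let
$T(y)=\int w_0(v)e^{iyv}dv$ and
$$
R(y)=T\left(\frac1{2m}\right)-T\left(y-\frac1{2m}\right).
$$
This function corresponds to $w=-w_0e^{-iv/2m}$, and $R^2$ corresponds to
$w*w-2w\int w$. So (\ref{test}) applies to both.

The function $T$ is even, has a strict global maximum at $0$ with $T''(0)<0$, and
vanishes at infinity. Therefore $R(x/m)=0$ for $x=0,1$, while $R(x/m)\ge c_1m^{-2}$ for all
other $x\in{\bf Z}\cup\{\infty\}$, with an absolute $c_1>0$. Moreover, $-R'(0)$ is positive
and of exact order $1/m$.

Outside $\{0,1\}$ we have $\nu'\ge\frac12m^{-2}\delta_2$. Hence the integral
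$I=\int R(x/m)\,\nu'(dx)$ is at least $\frac12c_1m^{-4}$. For small $c_0$ and large $n$,
(\ref{test}) now forces $s>0$. Since $s$ is an integer, $s\ge1$, and (\ref{test}) gives
$m^{-2}\ll I$. On the other hand, $(R^2)'(0)=0$, so
$$
c_1m^{-2}I\le\int R(x/m)^2\,\nu'(dx)\ll\eta .
$$
We conclude that $m^{-4}\ll c_0m^{-4}+m^{-7}$, which is the desired contradiction. $\Box$

\section{Groups of Finite Exponent}

The obstruction found in Sect.~5 needs elements of large order. Without them the rate
improves.

\begin{teo}
If $G$ is an ultrametric group with $\ell G=\{0\}$ for some integer $\ell\ge1$, then
$\Delta_n(G)\le C(\ell)/n$. If $G$ is a local field of characteristic $p$, then also
$\Delta_n(G)\ge c(p)/n$ for large $n$, with $c(p)>0$.
\end{teo}

{\it Proof.} In this proof the constants depend on $\ell$ or $p$. For the upper bound we
reduce, as before, to the setting of Sect.~3, and take $D=e(\Pi)$. Then
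$\widehat D=e^u$ and
$$
-\Re u=\frac{\cE}2+\frac{|u|^2}{2n}\qquad\mbox{on }\Gamma .
$$
All values of characters are $\ell$-th roots of unity, so $|\chi(x)-1|\ll1-\Re\chi(x)$ and
$|u|\ll|\Re u|$. By (\ref{usize}), on $M$ we have $|u|^2/n\ll|\Re u|\,t/n$. For large $n$ it
follows that $|\Re u|\le\cE$ there. Hence $|n\log f-u|\ll|u|^2/n\ll\cE^2/n$ on $M$. The
function $\cE^2e^{-\cE/2}$ is bounded, and Lemma \ref{four} gives $\rho(F^n,D)\ll1/n$.

For the lower bound, choose a ball $H\ni0$ and elements $a,b$ which generate a subgroup
$({\bf Z}/p{\bf Z})^2$ of $G/H$. Let
$$
F=\left(1-\frac2n\right)\delta_0+\frac1{2n}\left(\delta_a+\delta_{-a}+\delta_b+\delta_{-b}\right).
$$
Take $\alpha,\beta\in H^\perp$ with $\alpha(a)=\beta(b)=e^{2\pi i/p}$ and
$\alpha(b)=\beta(a)=1$, and put $\kappa=1-\cos(2\pi/p)$. Then
$$
f(\alpha)=f(\beta)=1-\kappa/n,\qquad f(\alpha\beta)=f(\alpha\bar\beta)=1-2\kappa/n .
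$$
So $|f^n(\alpha)f^n(\beta)|^2$ exceeds $|f^n(\alpha\beta)f^n(\alpha\bar\beta)|$ by at least a
positive multiple of $1/n$. For an infinitely divisible $D$, however, (\ref{LK}) and the
inequality $1-\cos x\cos y\le(1-\cos x)+(1-\cos y)$ give
$$
|\widehat D(\alpha)\widehat D(\beta)|^2\le|\widehat D(\alpha\beta)\widehat D(\alpha\bar\beta)| .
$$
Finally, $F^n$ is carried by $p^2$ cosets of $H$, so that
$|f^n-\widehat D|\le2p^2\rho(F^n,D)$ on $H^\perp$. Hence $\rho(F^n,D)\ge c(p)/n$. $\Box$

\end{document}
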